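# Connected partitions beyond the Győri–Lovász bound: claw-free graphs and the complexity of arbitrary partitionability

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the Győri–Lovász theorem, a $\kappa$-connected graph can be split into at most $\kappa$ connected parts of any prescribed sizes. A graph is *arbitrarily partitionable* if this is possible for every number of parts. We settle two questions about this property.

Jünger, Reinelt and Pulleyblank proved in 1985 that the edges of a 4-edge-connected graph can be split into connected parts of any size $s$, and that 3-edge-connectivity suffices for $s\le 4$. We show that 3-edge-connectivity fails for every $s\ge 46$, so the threshold for all sizes is exactly 4. In particular, 3-connected claw-free graphs need not be arbitrarily partitionable.

We then prove that recognizing arbitrarily partitionable graphs is $\Pi_2^p$-complete. To our knowledge, even NP-hardness was open. The hardness starts just past the Győri–Lovász bound: it holds for $\kappa$-connected graphs and at most $\kappa+\kappa^{\varepsilon}$ parts.

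## 1 Introduction

A *size sequence* for an $n$-vertex graph is a multiset of positive integers with sum $n$. It is *realizable* if the vertices can be partitioned into connected sets of these sizes. Győri [9] and Lovász [14] proved that in a $\kappa$-connected graph every size sequence with at most $\kappa$ entries is realizable.

Borndörfer, Casel, Issac, Niklanovits, Schwartz and Zeif [5] studied algorithms for connected partitions under two separate hypotheses. In $\kappa$-connected graphs they approximate the prescribed sizes of $\kappa$ parts. In claw-free graphs, and hence for edge partitions, they allow any number of parts and lose a factor 2 in balance. Hajiaghayi, JafariRaviz, Kaviani and Mohammadkhani [10] have since given an exact polynomial-time algorithm for the first setting.

This leaves the case of exact sizes with more parts than the connectivity. Following [1, 11], call a graph *arbitrarily partitionable* (AP) if all its size sequences are realizable.

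> **Arbitrary Partitionability**
> *Input:* A graph $G$.
> *Task:* Decide whether $G$ is AP.

A graph with a Hamiltonian path is AP, since the path can be cut into pieces. Hence 6-connected claw-free graphs are AP, by a theorem of Kaiser and Vrána [13]. Connected parts are much more flexible than subpaths, so one might expect far weaker hypotheses to suffice.

The classical form of this question concerns line graphs. An *$s$-partition* of a graph splits its edges into connected sets of size $s$, except that one set may be smaller. Jünger, Reinelt and Pulleyblank [12] proved the following.

- Connected graphs have 2-partitions, but not always 3-partitions.
- 2-edge-connected graphs have 3-partitions, but not always 4-partitions.
- 3-edge-connected graphs have 4-partitions.
- 4-edge-connected graphs have $s$-partitions for all $s$.

This leaves open whether 3-edge-connectivity suffices for all $s$. We show that it does not.

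**Theorem 1.** *For every $s\ge46$ there are infinitely many 3-edge-connected simple graphs that have no $s$-partition, although $s$ divides their number of edges. For $s\ge 946$ they can be chosen 3-connected, cubic and planar.*

The obstruction is not one of divisibility, since it forces a constant relative error.

**Corollary 2.** *For every $\varepsilon>0$ there are a 3-connected claw-free graph on $n$ vertices and an integer $k\le n$ such that every partition into $k$ connected sets has a part with fewer than $(35/36+\varepsilon)\,n/k$ vertices.*

Our second subject is recognition. The definition places Arbitrary Partitionability in $\Pi_2^p$. The problem goes back to work on trees [1, 2]. Broersma, Kratsch and Woeginger [6] pointed out that it was known neither to be NP-hard nor to lie in NP. The construction behind Theorem 1 gives NP-hardness in a small class.

**Theorem 3.** *Arbitrary Partitionability is NP-hard on 3-connected, 4-regular, planar, claw-free graphs.*

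For general graphs we determine the complexity exactly.

**Theorem 4.** *Arbitrary Partitionability is $\Pi_2^p$-complete. Moreover, for every fixed $\varepsilon>0$, given $\kappa$ and a $\kappa$-connected graph $G$, it is $\Pi_2^p$-hard to distinguish between the following cases:*

1. *$G$ is AP.*
2. *Some size sequence with at most $\kappa+\kappa^\varepsilon$ entries is not realizable in $G$.*

Thus AP graphs have no polynomial-size certificates unless the polynomial hierarchy collapses. In special classes, certificates have been obtained from a *kernel*: a small family of sequences whose realizability implies that of all others [1, 4, 6]. Our reduction shows unconditionally that no polynomial-size family does this for all graphs of a given order.

**Corollary 5.** *For every $m$ there are $n=m^{O(1)}$ and $2^m$ distinct size sequences with sum $n$, each of which is the only non-realizable sequence of some $n$-vertex graph.*

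Both constructions use large blocks that few parts can enter and that are slightly too small to contain a part. A tight count then forces the parts to line up along a Hamiltonian path or cycle of an auxiliary graph.

Theorem 4 needs two further ideas. The size sequence itself encodes the universally quantified variables. A family of cliques of consecutive sizes then makes all remaining sequences realizable, apart from a near-uniform family that we treat directly.

We do not settle $s$-partitions of 3-edge-connected graphs for $5\le s\le45$. We also do not decide whether 4-connected claw-free graphs are AP, which would follow from the Matthews–Sumner conjecture [15].

### 1.1 Related work

Deciding whether one given sequence is realizable is NP-complete, by work of Dyer and Frieze [7]. This does not give hardness of Arbitrary Partitionability, where a positive instance must realize every sequence. Polynomial algorithms are known for subdivided claws [1] and for split graphs [6].

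The closest earlier hardness results are due to Bensmail [3]. They include $\Pi_2^p$-completeness for variants whose input imposes additional constraints on the partition. In Theorem 4 the input is the graph alone.

Two of our ingredients are classical in the construction of non-Hamiltonian graphs. One is the replacement of a vertex by a complete bipartite graph, due to Meredith [16]. The other is the replacement of a vertex by a non-Hamiltonian cubic graph minus a vertex.

## 2 Preliminaries

Graphs are finite and simple, and $[r]=\{1,\dots,r\}$. A set of edges is *connected* if it forms a connected subgraph. Connected edge sets of $G$ are exactly the connected vertex sets of the line graph $L(G)$. Line graphs are claw-free. If $G$ is cubic and 3-connected, then $L(G)$ is 4-regular and 3-connected, and it is planar if $G$ is.

Let $Y$ be a cubic graph with a distinguished vertex $y$. To *insert* $Y$ at a degree-3 vertex $v$ of another graph, replace $v$ by $Y-y$ and attach the three edges at $v$ bijectively to the three neighbours of $y$. If both graphs are cubic and 3-connected, so is the result. If both are planar, so is the result, for any choice of the bijection. Inserting $K_4$ replaces $v$ by a triangle.

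We use three known facts.

- The Petersen graph (10 vertices) and the planar Tutte graph (46 vertices) [19] are cubic, 3-connected and non-Hamiltonian.
- Hamiltonicity of 3-connected cubic planar graphs is NP-complete [8].
- Deciding $\forall x\,\exists y\,\varphi(x,y)$ for a Boolean formula $\varphi$ is $\Pi_2^p$-complete [18].

We also need the following form of the textbook reduction to Hamiltonian path.

**Lemma 6.** *Given a 3-CNF formula $\psi$ and $r$ of its variables $u_1,\dots,u_r$, one can construct in polynomial time a graph $H$, two vertices $v_0,v_1$, and distinct edges $e_1,\dots,e_r$ such that the following are equivalent for every $M\subseteq[r]$:*

1. *Some satisfying assignment makes $u_i$ true exactly for $i\in M$.*
2. *Some Hamiltonian $v_0$–$v_1$ path of $H$ omits $e_i$ exactly for $i\in M$.*

*Proof.* Take the digraph of [17, Theorem 7.46]. Each variable has a row of vertices with arcs in both directions. Every Hamiltonian path between the two designated vertices traverses each row in one direction, apart from detours through clause vertices. These directions define a satisfying assignment, and every satisfying assignment arises in this way.

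In the row of $u_i$, choose an end arc that points in the direction "false". No detour bypasses this arc, so it is used exactly when $u_i$ is false. The conversion to an undirected graph [17, Theorem 7.55] preserves these Hamiltonian paths and turns arcs into edges. Let $e_i$ be the image of the chosen arc. ∎

## 3 Connected partitions of 3-connected claw-free graphs

In this section we prove Theorems 1 and 3 and Corollary 2.

**Construction.** Let $Y$ be a 3-connected cubic graph. Let $B$ be $K_{3,3}$ or the cube. Thus $B$ is cubic and bipartite with $r+1$ vertices in each class, where $r=2$ or $r=3$.

1. Take a 3-connected cubic graph with $h$ vertices and insert $Y$ at every vertex. Call the result $H$, and put $N=|V(H)|=h(|V(Y)|-1)$.
2. Insert $B$ at every vertex of $H$. In each copy, call the $r$ remaining vertices in the class of the deleted vertex *cores*. Call the other $r+1$ vertices *gates*. The edges of $H$ now form a matching between gates, and we call them *links*.
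3. Replace each core by a *block*, which is a connected graph with $b$ edges. Attach the three edges at the core to vertices of the block.

Call the result $G$. The *gadget* of $v\in V(H)$ consists of its gates, its blocks, and the $3r$ edges between them. Every gate has degree 3 in $G$, and
$$|E(G)|=N\big(r(b+3)+\tfrac32\big).\tag{1}$$

We use two kinds of block.

- A *wheel block* is a wheel, with one chord added if $b$ is odd, and all three edges are attached at its hub. It exists for all $b\ge8$. With wheel blocks, $G$ is 3-edge-connected.
- A *cubic block*, for $3\mid b$, arises from the core by replacing a vertex with a triangle $b/3$ times. With cubic blocks, $G$ is cubic and 3-connected. It is also planar if $Y$, $B$ and the initial graph are.

**Lemma 7.** *If $Y$ is not Hamiltonian, then every family $\mathcal S$ of disjoint connected edge sets of $G$, each with at least $b+5$ edges, satisfies $|\mathcal S|\le rN-h/2$.*

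*Proof.* A set $S\in\mathcal S$ *owns* a gate if it contains at least two edges at that gate. Each gate has at most one owner. A connected edge set that owns no gate is either a single link or lies within one block and its three attached edges. It then has at most $b+3$ edges. Hence every $S\in\mathcal S$ owns a gate.

Call a link *used* if some member of $\mathcal S$ contains it and owns both its ends. Let $U$ be the spanning subgraph of $H$ formed by the used links. For a component $K$ of $U$, let $|K|$ be its number of vertices, and let $\beta(K)$ count its vertices of degree other than 2 in $U$.

An unused link in $S$ is a pendant edge of $S$. Removing these links leaves a nonempty connected set made of gadget edges and used links. That set lies in the gadgets and used links of a single component $K$. So $S$ lies in the gadgets of $K$ and the links incident with them, and we assign $S$ to $K$. Let $k(K)$ be the number of members assigned to $K$. We bound it in two ways.

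*First bound.* A gadget and its three links have $r(b+3)+3<r(b+5)$ edges. Therefore
$$k(K)\le r|K|-1.\tag{2}$$

*Second bound.* A member with no used link lies in one gadget and its links. Let $v$ have degree $d(v)$ in $U$. By the edge count above, at most $r-1$ members without a used link lie at $v$. Each of them owns a gate of $v$ that is not an end of a used link, so there are also at most $r+1-d(v)$ of them.

Every other member assigned to $K$ contains one of the $\frac12\sum_{v\in K}d(v)$ used links of $K$. Hence
$$k(K)\le\sum_{v\in K}\Big(\min\{r-1,\ r+1-d(v)\}+\frac{d(v)}2\Big).$$
For $d(v)=0,1,2,3$ the summand is $r-1,\ r-\frac12,\ r,\ r-\frac12$, respectively. Thus
$$k(K)\le r|K|-\beta(K)/2.\tag{3}$$

Now consider one of the $h$ copies of $Y-y$ in $H$, and suppose that all its vertices have degree 2 in $U$. Then $U$ contains either zero or two of the three edges leaving the copy. If $U$ had no cycle inside the copy, it would pass through the copy along a single spanning path. Together with $y$, this path would give a Hamiltonian cycle of $Y$.

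So each of the $h$ copies contains either a vertex of degree other than 2 in $U$ or a whole component with $\beta=0$. Apply (2) to the components with $\beta=0$ and (3) to the others. Summing gives $|\mathcal S|\le rN-h/2$. ∎

*Proof of Theorem 1.* Start with a prism on $h$ vertices, where $h$ is any positive multiple of $2s$. By (1), $s$ divides $|E(G)|$. An $s$-partition would therefore consist of $|E(G)|/s$ sets of size exactly $s$.

For the first statement, take the Petersen graph as $Y$, take $r=2$, and use wheel blocks with $b=s-5$. Then $N=9h$, and Lemma 7 allows at most $17.5h$ sets. But for $s\ge46$,
$$|E(G)|/s=h(18-22.5/s)>17.5h.$$

For the second statement, take the Tutte graph as $Y$, take $r=3$, and use cubic blocks with $s-7\le b\le s-5$. Then $N=45h$, and Lemma 7 allows at most $134.5h$ sets. But for $s\ge946$,
$$|E(G)|/s\ge135h(1-3.5/s)>134.5h.\qquad ∎$$

*Proof of Corollary 2.* Use the Petersen graph, $r=2$ and cubic blocks, and put $k=35h/2+1$. The graph $L(G)$ is 3-connected and claw-free, with $n=18h(b+3.75)$ vertices. By Lemma 7, every partition of it into $k$ connected sets has a part of size at most $b+4$. As $b$ and $h$ grow, $(b+4)k/n$ tends to $35/36$. ∎

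*Proof of Theorem 3.* Let $Y$ be a 3-connected cubic planar graph. Colour the three edges at $y$ with $1,2,3$. Start the construction from $K_4$ with a proper 3-edge-colouring, and make the four insertions of $Y$ respect the colours. Use $r=3$ and cubic blocks with $b=6N$. Then $L(G)$ belongs to the required class and has polynomial size.

Suppose that $Y$ has a Hamiltonian cycle, omitting the edge of colour $i$ at $y$. The two other colours form a Hamiltonian cycle of $K_4$, which extends to a Hamiltonian cycle of $H$. The cube has a Hamiltonian cycle through any two edges at a vertex, and so does $K_4$. Hence $G$ is Hamiltonian.

List the edges of $G$ by walking along this cycle. At each vertex, first list its non-cycle edge if it is not yet listed, and then list the next cycle edge. The list is a Hamiltonian path of $L(G)$, so $L(G)$ is AP.

Suppose instead that $Y$ is not Hamiltonian. By (1),
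$$|E(G)|=3N(b+3.5)\ge(3N-1)(b+5).$$
So there is a size sequence with $3N-1$ entries, each at least $b+5$. Lemma 7 with $h=4$ shows that it is not realizable. ∎

## 4 Partitioning $\kappa$-connected graphs into more than $\kappa$ parts

Fix a Boolean formula $\varphi(x,y)$ with $x\in\{0,1\}^m$ and $m\ge1$. Call $x$ *good* if $\varphi(x,y)$ holds for some $y$. We construct a graph $G$ and distinct size sequences $\sigma(x)$ for which the following holds.

**Theorem 8.** *The non-realizable size sequences of $G$ are exactly the sequences $\sigma(x)$ for which $x$ is not good.*

Theorem 4 and Corollary 5 are derived from this at the end of the section.

### 4.1 The construction

**Encoding the assignments.** Put $T=4m+1$. For $i\in[m]$ define
$$a_{2i-1}(x)=4i-2-x_i,\qquad a_{2i}(x)=4i-1+x_i .$$
Then $1\le a_1(x)<\dots<a_{2m}(x)<T$. For every $x$, these numbers sum to $mT$.

**Tests.** Put $r=(2m+1)T+1$ and give each $i\in[r]$ an *offset* $\mu_i$. We set $\mu_1=-1$, and let $\mu_2,\dots,\mu_r$ take each value in $\{0,\dots,T-1\}$ exactly $2m+1$ times.

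A set $M\subseteq[r]$ *fits* $x$ if $|M|\le2m$ and, for every $j\le|M|$, the $j$-th smallest offset in $M$ is at least $a_j(x)$. If $M$ fits $x$, so does every subset of $M$. We call $M$ *accepted* if one of the following holds:

- **(A1)** $M$ fits no $x$.
- **(A2)** The sorted offsets of $M$ are exactly $a_1(x),\dots,a_{2m}(x)$ for some good $x$.

Condition (A1) can be checked in polynomial time, because the inequalities for $j=2i-1,2i$ involve only $x_i$. So acceptance is an NP predicate of $(\varphi,M)$.

The Cook–Levin theorem and Lemma 6 now give, in polynomial time, a graph $H$ with vertices $v_0,v_1$ and distinct edges $e_1,\dots,e_r$ such that
$$M\text{ is accepted}\iff\text{some Hamiltonian }v_0\text{–}v_1\text{ path of }H\text{ omits }e_i\text{ exactly for }i\in M.\tag{4}$$

Form $H^+$ by adding, for each $i\in[r]$, a *test vertex* $z_i$ adjacent to the two ends of $e_i$. Test vertices are pairwise nonadjacent. The vertices of $H$ are called *ordinary*.

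**Parameters.** Put
$$\nu=|V(H)|,\qquad g=\nu+r-1,\qquad\delta=rT,\qquad D=\nu\delta-\sum_{i=1}^r\mu_i\ \ge0 .$$
Choose an integer $\kappa\ge4(D+g+T)$, and put
$$k=\kappa+g,\qquad\Delta=\frac{\kappa(\kappa+1)}2,\qquad L=(k-m)T,\qquad s=\Delta+D+L .$$
We have $D+L\le D+gT+\kappa T\le\frac38\kappa^2<\Delta$. Consequently
$$T\le\delta\le L<s,\qquad \Delta\le s-D,\qquad s<2\Delta .\tag{5}$$

**The graph $G$.** It is built in three steps.

1. Replace each of the $g+1$ vertices of $H^+$ by a clique, called its *gadget*. An ordinary gadget has $s-\delta$ vertices, and the gadget of $z_i$ has $s+\mu_i$ vertices. Mark one vertex as a *port* in each of the gadgets of $v_0$ and $v_1$, and mark two ports in every other gadget. For each edge of $H^+$, join all ports of one end to all ports of the other.
2. Add disjoint cliques $B_1,\dots,B_\kappa$ with $|B_j|=s-1-j$. Write $B_0$ for the gadget of $z_1$, so this formula also holds for $j=0$.
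3. Add a set $W$ of $\kappa$ vertices adjacent to all other vertices, including one another.

The graph $G$ is $\kappa$-connected, and its order is
$$n=\kappa+\sum_{j=1}^\kappa(s-1-j)+(g+1)s-D=(k+1)s-\Delta-D=ks+L .$$

Let $\sigma(x)$ consist of the $2m$ entries $s+a_j(x)$ and $k-2m$ entries $s+T$. Its sum is $ks+mT+(k-2m)T=n$.

We will use the following consequence of (4).

**Observation 9.** *If $M$ is accepted, then $G-W$ contains a path whose vertex set is the union of all gadgets except those of the $z_i$ with $i\in M$.*

Indeed, take the path from (4) and replace each edge $e_i$ on it by the detour through $z_i$. Traverse each interior gadget completely from one port to the other. The two end gadgets need only one port each.

Call an entry of a size sequence *large* if it is at least $s$. Since $n<(k+1)s$, a sequence has at most $k$ large entries.

### 4.2 Sequences with fewer than $k$ large entries

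**Lemma 10.** *Every size sequence with at most $k-1$ large entries is realizable.*

*Proof.* Write the sequence as $n_1\ge\dots\ge n_p$. Any set containing a vertex of $W$ is connected, so the case $p\le\kappa$ is immediate.

For $p>\kappa$, it suffices to find disjoint connected sets of sizes $n_{\kappa+1},\dots,n_p$ in $G-W$. Each of the first $\kappa$ parts can then take one vertex of $W$ and be filled up arbitrarily.

The set $\{1\}$ is accepted by (A1). By Observation 9, there is a path $P$ covering all gadgets except $B_0$. Let $|P|$ be its number of vertices. Then
$$|P|=gs-D+1,\qquad n-|P|=\kappa+\sum_{j=0}^\kappa|B_j|<(\kappa+1)s.$$

Cut consecutive pieces of sizes $n_{\kappa+1},n_{\kappa+2},\dots$ from $P$. If they all fit, we are done. Otherwise, let $n_h$ be the first entry that does not fit. Then $n_{\kappa+1}+\dots+n_h>|P|$, and so
$$\sum_{i\le\kappa}n_i+\sum_{i>h}n_i\ \le\ \kappa-1+\sum_{j=0}^\kappa|B_j| .\tag{6}$$

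*The entry $n_h$ is not large.* Otherwise $h\le k-1$, so $h-\kappa\le g-1$. By (5),
$$(g-1)\,n_{\kappa+1}>|P|>(g-1)s+\Delta .$$
Since $\Delta>s/2$ and $\kappa\ge2g$, this gives $n_{\kappa+1}>s+s/\kappa$. Hence $n_1+\dots+n_\kappa>(\kappa+1)s$, contradicting (6).

*The entries $n_h,\dots,n_p$ can be packed into the cliques $B_0,\dots,B_\kappa$.* Pack some of them so that the total packed size is maximum. Suppose that an entry $q$ remains unpacked. Note that $q\le n_h\le s-1$.

Let $f_j$ be the free space in $B_j$. Maximality gives $f_j\le q-1$. By (6), and because $n_i\ge n_h\ge q$ for $i\le\kappa$,
$$\sum_{j=0}^\kappa f_j\ \ge\ \sum_{j=0}^\kappa|B_j|-\Big(\sum_{i\ge h}n_i-q\Big)\ \ge\ \sum_{i\le\kappa}n_i-n_h+q-\kappa+1\ \ge\ \kappa(q-1)+1 .$$
Thus the nonnegative integers $d_j=q-1-f_j$ satisfy
$$\sum_{j=0}^\kappa d_j\le q-2 .\tag{7}$$
In particular, $f_0\ge1$.

Let $1\le j\le\min\{\kappa,f_0\}$. The contents of $B_0$ fit into $B_j$, so we may exchange the contents of these two cliques. This leaves $f_j+j$ free vertices in $B_0$. By maximality, $q$ still does not fit. Therefore
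$$d_j\ge j\qquad\text{for }1\le j\le\min\{\kappa,f_0\}.$$

If $f_0\le\kappa$, taking $j=f_0$ gives $d_0+d_j\ge q-1$, contrary to (7). Hence $f_0>\kappa$, and (7) yields
$$\Delta\le\sum_{j=1}^\kappa d_j\le q-2-d_0=f_0-1 .$$
So $q>f_0>\Delta$.

Finally, the contents of $B_0$ have total size at least $q$, since otherwise we could replace them by $q$. It follows that $s-1\ge q+f_0>2\Delta$, contradicting (5).

All the entries are therefore packed, and every nonempty subset of a clique is connected. ∎

### 4.3 Sequences with exactly $k$ large entries

**Lemma 11.** *A size sequence with $k$ large entries is realizable unless it equals $\sigma(x)$ for some $x$ that is not good.*

*Proof.* Write the large entries as $s+\alpha_1\le\dots\le s+\alpha_k$. Then $\sum_j\alpha_j\le L$, with equality exactly when there are no other entries.

Choose $M\subseteq[r]$ whose offsets are those of $\alpha_1,\dots,\alpha_{2m+1}$ that are smaller than $T$, counted with multiplicity. This is possible because each offset in $\{0,\dots,T-1\}$ occurs $2m+1$ times.

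Suppose that $M$ fits some $x$. Then $|M|\le2m$, so $\alpha_j\ge T$ for all $j>|M|$. Also $\alpha_j\ge a_j(x)$ for $j\le|M|$. Thus the large entries dominate those of $\sigma(x)$ term by term. Comparing sums shows that the sequence equals $\sigma(x)$. If $x$ is good, $M$ is accepted by (A2). If $M$ fits no $x$, it is accepted by (A1).

So $M$ is accepted, apart from the stated exception. Use the gadget of each $z_i$, $i\in M$, as one part. These gadgets have exactly the sizes of the entries used to define $M$.

By Observation 9, the other gadgets are covered by one path. Join this path and spanning paths of $B_1,\dots,B_\kappa$ using the $\kappa$ vertices of $W$. The result is a path through all remaining vertices, which we cut into the remaining parts. ∎

It remains to recover a witness from a realization.

**Lemma 12.** *If $\sigma(x)$ is realizable, then $x$ is good.*

*Proof.* Fix a realization. Every part has more than $s$ vertices. At least $k-\kappa=g$ parts avoid $W$. None of them fits into $B_1,\dots,B_\kappa$, so they all lie in the union of the gadgets.

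Call a gadget *light* if it contains a whole part, and *heavy* otherwise. Only test gadgets can be light. A light gadget contains exactly one whole part and fewer than $T$ further vertices, which we call its *leftover*.

Let $M$ index the light gadgets. They contain distinct parts of size less than $s+T$, so $M$ fits $x$.

Call a part *crossing* if it avoids $W$ and is not contained in one gadget. There are $g+1-|M|$ heavy gadgets and at least $g-|M|$ crossing parts. Since test gadgets are pairwise nonadjacent, every crossing part meets an ordinary gadget.

We use the following size bound. Take $j$ heavy gadgets, at least one of them ordinary, together with all leftovers. Their total size is at most
$$js-\delta+r(T-1)<js .\tag{8}$$
The case $j=1$ shows that every crossing part meets at least two heavy gadgets.

A crossing part that meets a gadget contains one of its ports. The heavy gadgets have $2(g+1-|M|)-2=2(g-|M|)$ ports in total. Both counts are therefore tight:

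- Every crossing part meets exactly two heavy gadgets.
- The gadgets of $v_0$ and $v_1$ each meet exactly one crossing part.
- Every other heavy gadget meets exactly two crossing parts.

Form a multigraph $\Gamma$ whose vertices are the heavy gadgets and whose edges are the crossing parts. It is the disjoint union of a $v_0$–$v_1$ path and some cycles.

A cycle of length $j$ would include an ordinary gadget. Its $j$ parts would have more than $js$ vertices, all lying in its $j$ gadgets and the leftovers. This contradicts (8). Hence $\Gamma$ is a single path through all heavy gadgets.

Consecutive gadgets on $\Gamma$ correspond to adjacent vertices of $H^+$. Indeed, the part between them connects them either directly or through one light test gadget. In the latter case they are the two ends of an edge $e_i$.

So $\Gamma$ is a Hamiltonian $v_0$–$v_1$ path of $H^+-\{z_i:i\in M\}$. Replace the two edges at each remaining $z_i$ by $e_i$. We obtain a Hamiltonian $v_0$–$v_1$ path of $H$ that uses every $e_i$ with $i\notin M$.

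Let $M'\subseteq M$ index the edges $e_i$ that this path omits. By (4), $M'$ is accepted. It also fits $x$, so (A1) fails and (A2) holds. Its sorted offsets are thus $a_1(x'),\dots,a_{2m}(x')$ for a good $x'$, and $a_j(x')\ge a_j(x)$ for all $j$. Both lists sum to $mT$, so they are equal and $x'=x$. ∎

Lemmas 10, 11 and 12 together prove Theorem 8.

*Proof of Theorem 4.* Size sequences and their realizations have polynomial length, so the problem lies in $\Pi_2^p$.

For hardness, fix an integer $c\ge1/\varepsilon$ and take $\kappa=4(D+g+T)+g^c$. The graph $G$ is constructed in polynomial time. By Theorem 8, it is AP if $\forall x\,\exists y\,\varphi(x,y)$ holds. Otherwise some $\sigma(x)$ is not realizable, and this sequence has $\kappa+g\le\kappa+\kappa^\varepsilon$ entries. ∎

*Proof of Corollary 5.* For each $x^*\in\{0,1\}^m$, let $\varphi$ be the clause falsified only by $x^*$. We may give the $2^m$ resulting graphs $H$ a common order $\nu=m^{O(1)}$. To do so, attach a pendant path at $v_0$ and rename its far end $v_0$. This preserves (4).

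Take $\kappa=4(D+g+T)$. Then $n$ and the sequences $\sigma(x)$ do not depend on $x^*$. By Theorem 8, the graph constructed for $x^*$ realizes every size sequence except $\sigma(x^*)$. ∎
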